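\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tD}{\tilde D}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Unconstrained parabolic free boundary problems]{Unconstrained parabolic free boundary problems: optimal regularity beyond convexity and free boundaries without uniform thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary problem
$$
\left\{
\begin{array}{ll}
F(D^2u,X)-\p_tu=f & \text{a.e. in }Q_1\cap\Omega,\\
|D^2u|+|\p_tu|\le K & \text{a.e. in }Q_1\setminus\Omega,
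\end{array}
\right.
$$
with $\Omega$ an unknown measurable set. We prove that solutions are locally $C^{1,1}_x\cap C^{0,1}_t$ whenever the frozen operators have $C^{2,\alpha}$ estimates and the data are Dini continuous in mean. In particular, no convexity is needed in one or two space dimensions. An example shows that $C^{1,1}$ estimates for the equation alone do not suffice.

For the no-sign obstacle problem with a convex operator, we show that every global solution is either a polynomial, or convex in space and nonincreasing in time. We deduce that thickness of the coincidence set at one point, one scale and one time implies that the free boundary is $C^{1,\alpha}$ in space-time.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setting of the problem}
For $X=(x,t)\in\R^n\times\R$ we set $Q_r(X):=B_r(x)\times(t-r^2,t]$ and $Q_r:=Q_r(0)$. We collect the top order derivatives of $u$ in the symmetric matrix
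$$
\tD^2u:=\operatorname{diag}(D^2u,-\p_tu),
$$
and we use the norm $|Z|:=\tr Z^++\tr Z^-$. By a \emph{polynomial} we always mean a function $a+b\cdot x+Ax\cdot x+ct$. We write $u_r(x,t):=r^{-2}u(rx,r^2t)$.

Let $\H(u):=F(D^2u,X)-\p_tu$. We consider functions $u\in W^{2,1}_{n+1}(Q_1)$ such that
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\H(u)=f & \text{a.e. in }Q_1\cap\Omega,\\
|\tD^2u|\le K & \text{a.e. in }Q_1\setminus\Omega,
\end{array}
\right.
\end{equation}
where $K\ge0$, $f$ is bounded, and $\Omega$ is an unknown measurable set.

This problem was introduced by Figalli and Shahgholian \cite{FS1,FS2}, following the work of Andersson, Lindgren and Shahgholian on the Laplace and heat operators \cite{ALS1,ALS2}. In \cite{FS2} it is shown that $\tD^2u$ is locally bounded when $F=F(D^2u)$ is convex or concave and $f=1$. (The result is stated there with integrability exponent $n$, but the proof works with $W^{2,1}_p$ solutions for all $p<\infty$. We use $n+1$, the exponent in the parabolic maximum principle.) Indrei and Minne \cite{IM} allowed H\"older dependence on $X$, still for convex or concave $F$. For nonconvex elliptic operators, estimates at a fixed boundary were obtained in \cite{AMP}.

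Our assumptions are the following.
\begin{enumerate}
\item[(H0)] $F$ is measurable in $X$, and $F(0,X)=0$.
\item[(H1)] $\PP^-(A-B)\le F(A,X)-F(B,X)\le\PP^+(A-B)$, where $\PP^\pm$ are the Pucci operators with constants $0<\lambda_0\le1\le\lambda_1$.
\item[(H2)] There are $\alpha\in(0,1)$ and $C_0$ with the following property. If $X^0\in Q_{1/2}$, and a bounded viscosity solution $h$ and a polynomial $P$ both solve $F(D^2w,X^0)-\p_tw=0$ in $Q_1$, then
$$
\|h-P\|_{C^{2,\alpha}(Q_{1/2})}\le C_0\|h-P\|_{L^\infty(Q_1)}.
$$
Here $C^{2,\alpha}$ is the parabolic H\"older space.
\item[(H3)] There is a nondecreasing $\omega$ with $\int_0^{1/2}\omega(r)\,dr/r<\infty$ such that, for $X^0\in Q_{1/2}$ and $r\le1/2$, the function
$$
\beta_{X^0}(X):=\sup_A\frac{|F(A,X)-F(A,X^0)|}{1+|A|}+|f(X)-f(X^0)|
$$
satisfies $\|\beta_{X^0}\|_{L^{n+1}(Q_r(X^0))}\le\omega(r)|Q_r|^{1/(n+1)}$.
\end{enumerate}
Condition (H2) holds if $F$ is convex or concave \cite{Kr,W2}, or if its ellipticity ratio is close to $1$. It holds for \emph{every} uniformly elliptic $F$ when $n\le2$, since $\p_th$ is H\"older continuous and the planar elliptic theory applies on each time slice; see Andrews \cite{An}.

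\subsection{Main results}
We begin with the regularity of the solution.

\begin{theorem}[Interior $C^{1,1}_x\cap C^{0,1}_t$ regularity]\label{thm:C11}
Assume (H0)--(H3), and let $u$ solve \eqref{eq:main}. Then
$$
|\tD^2u|\le\bar C\big(1+K+\|u\|_\infty+\|f\|_\infty\big)\qquad\text{a.e. in }Q_{1/2},
$$
where $\bar C$ depends only on $n,\lambda_0,\lambda_1,\alpha,C_0,\omega$.
\end{theorem}

Thus the hypotheses of the Schauder theory for the equation without free boundary \cite{C2,W2}, in their Dini form, suffice for \eqref{eq:main}. Since $\Omega$ is arbitrary, the theorem also covers operators which differ from such an $F$ by a bounded term supported in $\{|D^2u|\le R\}$: one shrinks $\Omega$ and enlarges $K$.

Already when $\Omega=Q_1$, the Dini condition is needed for the heat equation, and (H2) cannot be dropped for $n\ge5$ \cite{NV}. One might hope to replace (H2)--(H3) by the bare assumption that solutions of $\H(h)=f$ satisfy $C^{1,1}_x\cap C^{0,1}_t$ estimates. We show in the Appendix that this is false, even for a linear equation in one space dimension. We do not know whether it is true when $F$ is independent of $X$.

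For the free boundary we assume, as in \cite{FS2}, that $F=F(D^2u)$ is convex, $f=1$ and $\Omega\supset\{u\ne0\}$. Since $\tD^2u=0$ a.e. in $\{u=0\}$, we then have
\begin{equation}\label{eq:nosign}
\H(u)=\chi_{\{u\ne0\}}\qquad\text{a.e.}
\end{equation}
Set $\Lambda(u):=\{u=|\nabla u|=0\}$. The free boundary $\Gamma(u)$ is the set of $X\in\Lambda(u)$ such that $u\not\equiv0$ in $Q_r(X)$ for every $r>0$. Let $\operatorname{MD}(E)$ be the width of the thinnest slab containing $E\subset\R^n$, and define
$$
\delta_r(u):=r^{-1}\operatorname{MD}\big(\{x\in B_r:(x,-r^2)\in\Lambda(u)\}\big).
$$
A \emph{blow-up} is a locally uniform limit of $u_{r_k}$ with $r_k\to0$.

\begin{theorem}[Free boundary regularity]\label{thm:FB}
Let $F$ be convex, independent of $X$, and satisfy (H0)--(H1). Let $u$ solve \eqref{eq:nosign} in $Q_1$, with $|u|\le M$ and $0\in\Gamma(u)$.
\begin{enumerate}
\item[(i)] For every $\e>0$ there are $r_0,c,\alpha_1>0$, depending only on $\e,M,n,\lambda_0,\lambda_1$, such that the following holds. If $\delta_r(u)\ge\e$ for one $r\le r_0$, then $u\ge0$ in $Q_{cr}$ and, after a rotation in $x$,
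$$
\{u>0\}\cap Q_{cr}=\{x_1>g(x',t)\}\cap Q_{cr},
$$
where $g$ is $C^{1,\alpha_1}$ jointly in $(x',t)$.
\item[(ii)] If this description is valid in no cylinder $Q_\rho$, then every blow-up at $0$ is a polynomial, and both $\delta_r(u)$ and $|\Lambda(u)\cap Q_r|/|Q_r|$ tend to $0$ as $r\to0$.
\end{enumerate}
\end{theorem}

This is Caffarelli's dichotomy \cite{C1} without a sign assumption. For the Laplace and heat operators it was proved in \cite{CKS,CPS} by means of monotonicity formulas. For fully nonlinear operators, \cite{FS1,FS2,IM} obtain $C^1$ regularity assuming thickness at all scales and at all nearby free boundary points; see \cite{LS} for earlier work. To our knowledge, Theorem \ref{thm:FB} is new even for stationary solutions. We do not treat nonconvex or $X$-dependent operators in this part.

The use of backward cylinders is necessary. If one continues $(x_1)_+^2/2$ to $t>0$ by solving $\Delta u-\p_tu=1$, then \eqref{eq:nosign} still holds, but $\Lambda(u)$ is empty for $t>0$.

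Theorem \ref{thm:FB} rests on a classification that involves no thickness condition. A \emph{global solution} is a solution of \eqref{eq:nosign} in $\R^n\times(-\infty,0]$ with $|u|\le C(1+|x|^2+|t|)$. By Theorem \ref{thm:C11}, such a solution has bounded $\tD^2u$.

\begin{theorem}[Global solutions]\label{thm:global}
Let $F$ be as in Theorem \ref{thm:FB}. Every global solution either is a polynomial, or satisfies $D^2u\ge0$ and $\p_tu\le0$ a.e.
\end{theorem}

For the obstacle problem with the constraint $u\ge0$, we refer to \cite{AK} for the parabolic theory and to \cite{EY,CL,G} for stationary global solutions.

All three theorems come from one observation. Let $P$ be a polynomial solution. If $\tD^2(u-P)$ has eigenvalues of both signs, of comparable size, wherever the equation fails, then $u-P$ solves a linear uniformly parabolic equation \emph{across} the free boundary. An iteration in the spirit of \cite{C2} and of Savin's small perturbation theorem \cite{S} then shows that $u$ can be close to $P$ only if it has no free boundary. We apply this to large $P$ for Theorem \ref{thm:C11}, and to $P$ with $\tD^2P\not\ge0$ for Theorem \ref{thm:global}.

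Section \ref{sec:C11} contains the proof of Theorem \ref{thm:C11}. Section \ref{sec:global} deals with non-degeneracy and global solutions, and Section \ref{sec:mon} with solutions close to a half-space solution. Theorem \ref{thm:FB} is proved in Section \ref{sec:FB}.

We use freely the standard theory of strong and viscosity solutions \cite{W1,W2,CrKS}: the ABP estimate, the strong and local maximum principles, the Harnack and weak Harnack inequalities, interior and global H\"older estimates, and solvability of the Dirichlet problem.

\section{Proof of Theorem \ref{thm:C11}}\label{sec:C11}

For $\kappa\ge1$ and $g\ge0$, we call a symmetric matrix $W$ \emph{$(\kappa,g)$-balanced} if
$$
\tr W^+\le\kappa\tr W^-+g\qquad\text{and}\qquad\tr W^-\le\kappa\tr W^++g.
$$
For $Z=\operatorname{diag}(A,z)$ write $\H(Z,X):=F(A,X)+z$. By (H1),
\begin{equation}\label{eq:bal}
|\H(Z,X)-\H(Z',X)|\le g\quad\Longrightarrow\quad Z-Z'\text{ is }(\lambda_1/\lambda_0,\,g/\lambda_0)\text{-balanced}.
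\end{equation}

\begin{lemma}\label{lem:linear}
If $\tD^2w(X)$ is $(\kappa,g(X))$-balanced for a.e. $X$, then $|a_{ij}\p_{ij}w-\p_tw|\le g$ a.e., for some measurable coefficients with $\kappa^{-1}I\le(a_{ij})\le\kappa I$.
\end{lemma}

\begin{proof}
Let $W=\tD^2w$. As $s,s'$ range over $[1,\kappa]$, the numbers $s\tr W^+-s'\tr W^-$ fill an interval, which meets $[-g,g]$ by assumption. Choose such $s,s'$ measurably. Let $\Pi$ be the projection onto the positive eigenspace of $W$, and set $\hat a=s\Pi+s'(I-\Pi)$. This matrix is block diagonal, has eigenvalues in $[1,\kappa]$, and satisfies $|\tr(\hat aW)|\le g$. Now divide by its last diagonal entry.
\end{proof}

In the next lemma we freeze at the origin: $\H_0:=\H(\cdot,0)$, $f_0:=f(0)$ and $b:=\|\beta_0\|_{L^{n+1}(Q_1)}$.

\begin{lemma}\label{lem:step}
Let $\kappa\ge\lambda_1/\lambda_0$. There are $\theta,\e_0\in(0,1/4)$ and $C_1\geq 1$, depending only on $n,\lambda_0,\lambda_1,\alpha,C_0,\kappa$, with the following property.

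Suppose that $\H(u)=f$ a.e. in $Q_1\cap\Omega$ and that $b\le\e_0$. Let $P$ be a polynomial with $\H_0(P)=f_0$, and set $E:=\|u-P\|_{L^\infty(Q_1)}$. Let $\gamma\ge0$ and $\sigma\in(0,\infty]$ satisfy $E\le\e_0\sigma$. Call $Z$ admissible if $\H_0(Z)=f_0$ and $|Z-\tD^2P|\le\sigma$. Assume that, a.e. in $Q_1\setminus\Omega$, the matrix $\tD^2u-Z$ is $(\kappa,\gamma)$-balanced for every admissible $Z$.

Then there is a polynomial $P'$ with $\H_0(P')=f_0$ and $|\tD^2(P'-P)|\le C_1E$ such that
$$
\theta^{-2}\|u-P'\|_{L^\infty(Q_\theta)}\le\tfrac12E+C_1\big(\gamma+b(1+|\tD^2P|)\big).
$$
\end{lemma}

\begin{proof}
Set $\mu:=\gamma+b(1+|\tD^2P|)$. For admissible $Z$ we have $|\H(\tD^2u,X)-\H(Z,X)|\le\beta_0(X)(1+|Z|)$ a.e. in $\Omega$. By \eqref{eq:bal} and the hypothesis, it follows that a.e. in the whole of $Q_1$
\begin{equation}\label{eq:everywhere}
\tD^2u-Z\ \text{ is }\ \big(\kappa,\ \gamma+\lambda_0^{-1}\beta_0(1+|Z|)\big)\text{-balanced for all admissible }Z.
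\end{equation}
Take $Z=\tD^2P$. By Lemma \ref{lem:linear} and the Krylov--Safonov estimate, $u-P$ has H\"older norm at most $C(E+\mu)$ in $\overline{Q}_{3/4}$.

Let $h$ solve $\H_0(h)=f_0$ in $Q_{3/4}$, with $h=u$ on the parabolic boundary $\p_pQ_{3/4}$. Then $|h-P|\le E$ by comparison. The global H\"older estimate for $h-P$ gives $\bar\alpha>0$ such that, for small $d>0$,
$$
|u-h|\le C(E+\mu)d^{\bar\alpha}\qquad\text{on }\p_pQ_{3/4-d}.
$$
Applying (H2) to $h+f_0t$ and $P+f_0t$ in cylinders of radius $d$, we get $|\tD^2(h-P)|\le CEd^{-2}$ in $Q_{3/4-d}$. Hence $\tD^2h(X)$ is admissible for all $X\in Q_{3/4-d}$, provided $C\e_0d^{-2}\le1$. We use \eqref{eq:everywhere} with $Z=\tD^2h(X)$. Lemma \ref{lem:linear} and the ABP estimate yield
$$
|u-h|\le C(E+\mu)d^{\bar\alpha}+C\mu+C\e_0Ed^{-2}\qquad\text{in }Q_{3/4-d}.
$$
Let $P'$ be the Taylor polynomial of $h$ at $0$. Then $\H_0(P')=f_0$, and (H2) gives $|\tD^2(P'-P)|\le CE$ and $|h-P'|\le CE\theta^{2+\alpha}$ in $Q_\theta$. To conclude, choose $\theta$, then $d$, and then $\e_0$, so that
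$$
C\theta^\alpha\le\tfrac14,\qquad Cd^{\bar\alpha}\le\tfrac18\theta^2,\qquad C\e_0d^{-2}\le\tfrac18\theta^2.\qedhere
$$
\end{proof}

We also record an elementary fact. Let $X^0$ be a Lebesgue point of $\tD^2u$, let $r_k\to0$, and let $P_k$ be polynomials with $|u-P_k|\le E_kr_k^2$ in $Q_{r_k}(X^0)$. Integrating by parts against a rescaled bump function, we find
\begin{equation}\label{eq:Leb}
|\tD^2u(X^0)-\tD^2P_k|\le CE_k+o(1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:C11}}
Let $L:=1+K+\|u\|_\infty+\|f\|_\infty$. Fix a Lebesgue point $X^0\in Q_{1/2}$ of $\tD^2u$, move it to the origin, and freeze there. Set
$$
\kappa:=3\lambda_1/\lambda_0,\qquad\bar\gamma:=(\lambda_1K+|f_0|)/\lambda_0.
$$
Suppose $\H_0(Z)=f_0$. By \eqref{eq:bal}, a.e. outside $\Omega$ the matrix $W=\tD^2u-Z$ is $(\lambda_1/\lambda_0,\bar\gamma)$-balanced. If moreover $|Z|\ge K+2\bar\gamma$, then $\bar\gamma\le\frac12(\tr W^++\tr W^-)$, and so $W$ is $(\kappa,0)$-balanced.

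Let $\eta:=\min\{\e_0/2,1/(4C_1)\}$ and $r_k:=\theta^kr_0$, and let $b_k$ be the value of $b$ for the problem rescaled by $r_k$. By (H3) we can fix $r_0\le1/2$ so small that $12C_1\sum_kb_k\le\eta$. Starting from $P_0=-f_0t$, we construct polynomials $P_k$ with $\H_0(P_k)=f_0$. We write
$$
E_k:=r_k^{-2}\|u-P_k\|_{L^\infty(Q_{r_k})},\qquad M_k:=|\tD^2P_k|.
$$
Fix $M_*=NL$, with $N$ depending only on the constants in the statement, so that
$$
M_0<M_*,\qquad K+2\bar\gamma\le M_*/2,\qquad E_0+2C_1\bar\gamma\le\eta M_*/2.
$$

We claim that the construction can be carried out with $M_k\le2M_*$ and $E_k\le\eta M_*$ for all $k$. Suppose this has been done up to step $k$. We apply Lemma \ref{lem:step} to $u_{r_k}$ with
$$
(\gamma_k,\sigma)=(\bar\gamma,\infty)\ \text{ if }M_k<M_*,\qquad(\gamma_k,\sigma)=(0,M_*/2)\ \text{ if }M_k\ge M_*.
$$
The second choice is allowed because $E_k\le\e_0M_*/2$ and every admissible $Z$ has $|Z|\ge M_*/2$. We obtain $P_{k+1}$, and for all $j\le k$
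$$
E_{j+1}\le\tfrac12E_j+C_1\gamma_j+3C_1b_jM_*,\qquad M_{j+1}\le M_j+C_1E_j.
$$
The first inequality gives $E_{k+1}\le E_0+2C_1\bar\gamma+\eta M_*/2\le\eta M_*$. Let $i\le k$ be the last index with $M_i<M_*$. Since $\gamma_j=0$ for $i<j\le k$,
$$
\sum_{j=i}^kE_j\le E_i+2E_{i+1}+6C_1M_*\sum_jb_j\le4\eta M_*.
$$
Hence $M_{k+1}\le M_*+4C_1\eta M_*\le2M_*$, and the claim follows. By \eqref{eq:Leb}, $|\tD^2u(X^0)|\le CM_*$. \qed

\section{Non-degeneracy and global solutions}\label{sec:global}

In Sections \ref{sec:global}--\ref{sec:FB}, $F$ is convex and independent of $X$, and a \emph{solution} is a solution of \eqref{eq:nosign}. We let $\Omega$ be the complement of $\Lambda(u)$. It is relatively open, and $\H(u)=\chi_\Omega$ a.e., because $\{u=0,\ \nabla u\ne0\}$ is a null set. We shall use three standard facts.
\begin{enumerate}
\item[(F1)] If $|\tD^2u|\le M$, then $\nabla u$ is locally $CM$-Lipschitz in the parabolic distance. A locally uniform limit of such solutions is a solution, and the gradients converge too. Indeed, the limit solves $\H(u)=1$ in $\{u\neq0\}$ by stability, and $\tD^2u=0$ a.e. elsewhere. Here $F$ may vary along the sequence, since the class of operators is compact.
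\item[(F2)] A solution of $\H(h)=1$ in $\R^n\times(-\infty,0]$ with bounded $\tD^2h$ is a polynomial. This follows from (H2) by scaling.
\item[(F3)] Where $\H(u)=1$, every first derivative $v$ of $u$, in space or in time, satisfies $\PP^-(D^2v)\le\p_tv\le\PP^+(D^2v)$ in the viscosity sense. By convexity of $F$, $v=\p_{ee}u$ satisfies the first of these inequalities for every $e\in\R^n$. Both statements follow by taking difference quotients.
\end{enumerate}

\subsection{Local non-degeneracy}
Set $c_0:=1/(2n\lambda_1+1)$. The following barrier argument is classical; compare \cite[Lemma 3.1]{FS2}.

\begin{lemma}\label{lem:nondeg}
Let $v$ be continuous in $\overline{Q_r(X^0)}$, with $\PP^+(D^2v)-\p_tv\ge1$ in $\{v>0\}$ in the viscosity sense. If $v(X^0)>0$, then $\sup_{Q_r(X^0)}v\ge c_0r^2$.
\end{lemma}

\begin{proof}
The function $v-c_0(|x-x^0|^2+t^0-t)$ is a subsolution of $\PP^+-\p_t$ in $\{v>0\}$. It is positive at $X^0$ and nonpositive where $v\le0$. Hence it is positive somewhere on $\p_pQ_r(X^0)$.
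\end{proof}

A solution $u$ therefore has the following properties.
\begin{enumerate}
\item[(N1)] If $\sup_{Q_r(X)}u<c_0r^2$, then $u(X)\le0$.
\item[(N2)] Let $D$ be open and connected, and let $u\le0$ in $D\times(t_1,t_2]$. If $u$ vanishes at a point $(y,s)$ of this set, then $u\equiv0$ in $D\times(t_1,s]$. This is the strong maximum principle, since $\H(u)\ge0$.
\item[(N3)] If $X\in\Gamma(u)$, then $\sup_{Q_r(X)}u\ge c_0r^2$. Indeed, by (N2) every $Q_\rho(X)$ contains a point where $u>0$, and we apply the lemma at these points.
\end{enumerate}
By (N3), the condition $0\in\Gamma(u)$ is preserved under the limits in (F1).

\subsection{Classification of global solutions}
We first show that a free boundary cannot occur near a polynomial with $\tD^2P\not\ge0$.

\begin{lemma}\label{lem:gap}
Let $u$ be a solution, and let $P$ be a polynomial with $\H(P)=1$ such that $\tD^2P$ has a negative eigenvalue.
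\begin{enumerate}
\item[(i)] $u-P$ solves a uniformly parabolic equation $a_{ij}\p_{ij}w-\p_tw=0$ a.e.
\item[(ii)] There is $\e>0$, depending only on $\tD^2P$ and $F$, such that $|u-P|\le\e$ in $Q_1$ implies $|\Lambda(u)\cap Q_{1/2}|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\H(P)>0$, the matrix $\tD^2P$ also has a positive eigenvalue. So there are $\sigma>0$ and $\kappa\ge\lambda_1/\lambda_0$ such that $-Z$ is $(\kappa,0)$-balanced whenever $|Z-\tD^2P|\le2\sigma$. As $\tD^2u=0$ a.e. outside $\Omega$, part (i) follows from \eqref{eq:bal} and Lemma \ref{lem:linear}.

For (ii), fix $X^0\in Q_{1/2}$ and iterate Lemma \ref{lem:step} in the cylinders $Q_{\theta^k/2}(X^0)$, with $b=\gamma=0$. If $4\e\le\e_0\sigma$ and $8C_1\e\le\sigma$, we obtain by induction polynomials $P_k$ with
$$
\H(P_k)=1,\qquad E_k\le2^{2-k}\e,\qquad|\tD^2(P_k-P)|\le\sigma.
$$
By \eqref{eq:Leb}, $\H(u)=1$ a.e. in $Q_{1/2}$.
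\end{proof}

Next we treat the case in which a negative minimum is attained.

\begin{lemma}\label{lem:rigid}
Let $u$ be a global solution with $\H(u)=1$ in $Q_1$, and let $v$ be either $\p_{11}u$ or $-\p_tu$. If $v\ge m$ a.e. and $v(0)=m<0$, then $u$ is a polynomial.
\end{lemma}

\begin{proof}
Let $O:=\Omega\cup Q_1$. By (F3) and the strong maximum principle,
\begin{equation}\label{eq:smp}
v(Y)=m\ \text{ and }\ Q_r(Y)\subset O\quad\Longrightarrow\quad v\equiv m\ \text{ in }Q_r(Y).
\end{equation}
We shall find a polynomial $P$ with $\H(P)=1$ and $\tD^2P\not\ge0$, such that $u-P$ has a sign and vanishes at some point of $\{t=0\}$. Then $u\equiv P$, by Lemma \ref{lem:gap}(i) and the strong maximum principle.

\emph{Case $v=\p_{11}u$.} After a reflection, $\p_1u(0)\le0$. Follow the ray $(\tau e_1,0)$, $\tau>0$. As long as it stays in $O$, we have $v=m$ on it by \eqref{eq:smp}, and hence $\p_1u(\tau e_1,0)\le m\tau<0$. So the ray never leaves $O$. By (F1) there is $c>0$ such that $Q_{c\tau}(\tau e_1,0)\subset\Omega$ for all $\tau$, and $v\equiv m$ in these cylinders.

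Thus, locally uniformly in $(x',t)\in\R^{n-1}\times(-\infty,0]$, for all large $x_1$ the function $u$ coincides with
$$
P:=\tfrac m2x_1^2+a(x',t)x_1+b(x',t).
$$
Since $\tD^2u$ is bounded as $x_1\to\infty$, we have $D^2a=0$ and $\p_ta=0$. So $\tD^2P$ does not depend on $x_1$. It is therefore bounded, and $\H(P)=1$ everywhere. By (F2), $P$ is a polynomial. Finally, $u-P$ is convex in $x_1$ and vanishes for large $x_1$, so $u\ge P$.

\emph{Case $v=-\p_tu$.} In $Q_1$ we have $F(D^2u)=1-m\ne0$, so there is $y\in B_1$ with $\nabla u(y,0)\ne0$. Follow the ray $(y,t)$, $t<0$. As long as it stays in $O$, \eqref{eq:smp} shows that $\nabla u$ is constant along it. So the ray never leaves $O$, and $u(y,t)=u(y,0)-|m||t|$. Since $\tD^2u$ is bounded, there is $c>0$ such that $u<0$ in $Q_{c\sqrt{|t|}}(y,t)$ for all large $|t|$, and $v\equiv m$ in these cylinders.

Thus, locally uniformly in $x$, for all large $|t|$ the function $u$ coincides with $P:=-mt+b(x)$. As before, $P$ is a polynomial with $\H(P)=1$. Since $\p_t(u-P)\le0$, we have $u\le P$, with equality on the whole ray.
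\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
As in \cite{FS1,FS2}, we rescale along a minimizing sequence. Let $v=\p_{ee}u$ for a unit vector $e$, or $v=-\p_tu$, and suppose that $m:=\operatorname{ess\,inf}v<0$. We must show that $u$ is a polynomial. Since $v=0$ a.e. in $\Lambda(u)$, there are $X^j\in\Omega$ with $0>v(X^j)\to m$. Define
$$
d_j:=\sup\{r:|\Lambda(u)\cap Q_r(X^j)|=0\}\in(0,\infty].
$$

Suppose that some $d_j$ is infinite. By (F2), $u$ agrees for $t\le t^j$ with a polynomial $P$, and $\tD^2P\not\ge0$. The function $u-P$ is bounded, because $\p_tu$ is. By Lemma \ref{lem:gap}(i) and the maximum principle, $u\equiv P$.

Suppose instead that all $d_j$ are finite, and set $u^j(x,t):=d_j^{-2}u(x^j+d_jx,t^j+d_j^2t)$. Then
\begin{equation}\label{eq:dj}
\H(u^j)=1\ \text{ in }Q_1,\qquad|\Lambda(u^j)\cap Q_2|>0.
\end{equation}
The second property makes the $u^j$ locally uniformly bounded. So a subsequence converges to a global solution $u^\infty$, and by the first property $\tD^2u^j(0)\to\tD^2u^\infty(0)$. By Lemma \ref{lem:rigid}, $u^\infty$ is a polynomial, with $\H(u^\infty)=1$ and $\tD^2u^\infty\not\ge0$. Lemma \ref{lem:gap}(ii), rescaled to $Q_4$, now contradicts \eqref{eq:dj} for large $j$.
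\end{proof}

A \emph{half-space solution} is a function $\frac\gamma2(x\cdot\nu)_+^2$ with $|\nu|=1$ and $F(\gamma\,\nu\otimes\nu)=1$. We note that for every solution $u\ge0$ and every $s>0$,
\begin{equation}\label{eq:ws}
w_s:=s^{-1}|u(x,t)-u(x,t-s)|\quad\text{is a subsolution of }\PP^+-\p_t.
\end{equation}
Indeed, where $w_s>0$ the larger of the two functions is positive and solves $\H=1$, while the other satisfies $\H\le1$.

\begin{proposition}\label{prop:blowup}
Let $u$ be a global solution which is not a polynomial, with $0\in\Gamma(u)$. Then $u\ge0$, and every blow-up of $u$ at $0$ is a half-space solution.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:global} and $0\in\Lambda(u)$, we have $u\ge0$, and the sets $\{u(\cdot,t)=0\}$ are convex and increase with $t$. Also $-1\le\p_tu\le0$, since $F(D^2u)\ge0$. By (F2), $|\Lambda(u)|>0$. Hence $u$ vanishes on $B\times[-\tau,0]$ for some ball $B$ and some $\tau>0$.

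Let $\K$ be the closed convex cone generated by $\{u(\cdot,0)=0\}$; it has nonempty interior. Let $U=\lim u_{r_k}$ be a blow-up. Then $0\in\Gamma(U)$, and $U(\cdot,0)=0$ on $\K$.

\emph{Step 1: $U$ is independent of time.} Let $\mu(r):=\|\p_tu\|_{L^\infty(Q_r)}$ and $\mu_0:=\lim_{r\to0}\mu(r)$. Suppose that $u_r$ vanishes on a cylinder $B'\times[-\tau',0]$. Form $w_s$ from $u_r$, apply the weak Harnack inequality to $\mu(Rr)-w_s$, and let $s\to0$. This gives
\begin{equation}\label{eq:mu}
\mu(\rho r)\le(1-c)\mu(Rr),
\end{equation}
where $R,\rho,c>0$ depend on $B'$ and $\tau'$ but not on $r$. With $r=1$ we get $\mu_0<1$.

If $U$ were a polynomial, then $U(\cdot,0)\equiv0$, and so $U=-t$. This contradicts $|\p_tU|\le\mu_0<1$. Therefore the first paragraph of the proof applies to $U$, and $U$ vanishes on a cylinder with top at $t=0$. By (N1), for all large $k$ the functions $u_{r_k}$ vanish on a fixed smaller cylinder of this kind. Now \eqref{eq:mu} gives $\mu_0\le(1-c)\mu_0$, so $\mu_0=0$.

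\emph{Step 2: $\{U=0\}=\K$.} Let $B'$ be a ball disjoint from $\K$. Each $u_{r_k}$ is positive in $B'\times(-\infty,0]$, so $F(D^2U)=1$ in $B'$. Hence $\{U=0\}\cap B'$ is a null set. Since $\{U=0\}$ is convex with nonempty interior, it does not meet $B'$.

\emph{Step 3: $\K$ is a half-space.} As $U\not\equiv0$, we have $\K\subset\{x\cdot\nu\le0\}$ for some unit vector $\nu$. If equality fails, there is a unit vector $z\perp\nu$ outside $\K$. Choose $e$ with $-e\in\operatorname{int}\K$, and let $\phi:=\p_eU$. This function is Lipschitz, vanishes at $0$, and is positive outside $\K$ by convexity. By (F3) and Hopf's lemma,
$$
a(r):=\inf_{B_r\cap\{x\cdot\nu>0\}}\frac{\phi(x)}{x\cdot\nu}
$$
is positive, and it is bounded by the Lipschitz constant of $\phi$.

A ball of radius comparable to $r$ around $rz/2$ lies outside $\K$. So Harnack's inequality gives $\phi\ge c\,a(r)r$ in $B_{cr}(rz/2)$, with $c>0$ small and independent of $r$. The function $\phi-a(r)\,x\cdot\nu$ is nonnegative in $B_r\cap\{x\cdot\nu>0\}$, and it is at least $c\,a(r)r/2$ at the point $rz/2+cr\nu/2$. By Harnack's inequality and Hopf's lemma, $a(r/4)\ge(1+c')a(r)$ for all $r$. This contradicts the boundedness of $a$.

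Finally, a convex function that vanishes on $\{x\cdot\nu\le0\}$ depends only on $x\cdot\nu$. So $U$ is a half-space solution.
\end{proof}

\section{Local solutions and directional monotonicity}\label{sec:mon}

Throughout this section $|\tD^2u|\le M$, and $U=\frac\gamma2(x_1)_+^2$ is a half-space solution. Constants depend only on $M,n,\lambda_0,\lambda_1$. The first lemma is a version of \cite[Lemma 4.2]{FS2} that does not require continuity of $\p_tu$.

\begin{lemma}\label{lem:mon}
Let $u$ be a solution in $Q_r$, and let $\xi=(\xi_x,\xi_t)\in\R^{n+1}$ be any vector. Assume that $\xi_t=0$ or that $u\ge0$. If $\p_\xi u-u\ge-c_0r^2/20$ a.e. in $Q_r$, then $\p_\xi u\ge u$ a.e. in $Q_{r/2}$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $v_s:=s^{-1}[(1+s)u-u(\cdot+s\xi)]$ for small $s>0$. Since $F$ is convex and $F(0)=0$, we have $\H((1+s)u)\ge1+s$ in $\Omega$. Also $\H(u(\cdot+s\xi))\le1$. Hence $\PP^+(D^2v_s)-\p_tv_s\ge1$ in $\Omega$.

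If $u\ge0$, then $\{v_s>0\}\subset\Omega$ and $v_s\le c_0/20+O(s)$. Lemma \ref{lem:nondeg}, with radius $1/4$, gives $v_s\le0$ in $Q_{1/2}\cap\{t\le-s|\xi_t|\}$, and we let $s\to0$.

If $\xi_t=0$, then $v_s\to v:=u-\p_\xi u$ locally uniformly. So $v$ satisfies the same differential inequality in $\Omega$, and it vanishes outside $\Omega$. We apply Lemma \ref{lem:nondeg} to $v$.
\end{proof}

\begin{lemma}\label{lem:flat}
There are $\e_1,\alpha_1,c>0$ such that the following holds. Let $u\ge0$ be a solution in $Q_1$ with $|u-U|\le\e_1$. Then in $Q_{1/5}$
\begin{equation}\label{eq:graph}
\{u>0\}=\{x_1>g(x',t)\},\qquad u\ge c\,(x_1-g)_+^2,
\end{equation}
where $|g(x',t)-g(y',s)|\le|x'-y'|+|t-s|$. Moreover, $g$ is $C^{1,\alpha_1}$ in $\{|x'|<1/8,\ -1/64<t\le0\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Lipschitz regularity.} Let $\e_1\to0$. On compact subsets of $\{x_1<0\}$ we eventually have $u=0$, by (N1). On compact subsets of $\{x_1>0\}$ we have $u>0$ and $\p_tu\to0$, by interior estimates. Since $|\p_tu|\le M$, it follows that $\p_tu\to0$ in $L^p_{\rm loc}$ for all $p<\infty$. By \eqref{eq:ws} and the local maximum principle, $\p_tu\to0$ in $L^\infty(Q_{1/2})$.

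Also $\nabla u\to\nabla U$ in $Q_{1/2}$, and $\p_1U\ge U$ there. So for small $\e_1$, Lemma \ref{lem:mon} gives
$$
\p_\xi u\ge u\ge0\ \text{ in }Q_{1/4}\qquad\text{for all }\xi=(1,\xi',\xi_t)\text{ with }|\xi'|,|\xi_t|\le1.
$$
This yields the graph $g$ and its Lipschitz bound, and $\|g\|_\infty\to0$ as $\e_1\to0$.

Let $X\in Q_{1/5}$ with $d:=x_1-g(x',t)>0$. By (N3), there is $Y\in\overline{Q_{d/8}(X-de_1)}$ with $u(Y)\ge c_0d^2/64$. The vector $X-Y$ lies in the cone of monotonicity, so $u(X)\ge u(Y)$. This proves \eqref{eq:graph}.

\emph{Step 2: $C^{1,\alpha_1}$ regularity.} We follow the usual boundary Harnack iteration. Let $\p_\eta$ be one of $\p_2,\dots,\p_n,\p_t$. By Step 1, the ratio $q:=\p_\eta u/\p_1u$ satisfies $|q|\le1$ in $Q_{1/4}\cap\{u>0\}$. Fix a point $X^0$ of the graph with $|(x^0)'|<1/8$ and $t^0>-1/64$, and let $r\le1/16$. We claim that
\begin{equation}\label{eq:osc}
\operatorname*{osc}_{Q_{r/4}(X^0)\cap\{u>0\}}q\le(1-c')\operatorname*{osc}_{Q_r(X^0)\cap\{u>0\}}q.
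\end{equation}
Let $w$ be the rescaling of $u$ from $Q_r(X^0)$ to $Q_1$, and let $\hat g$ be the rescaled graph. The rescaling multiplies $q$ by a constant, so we may argue with $w$. Let $a<b$ be the infimum and supremum of $\p_\eta w/\p_1w$. The functions
$$
\phi_1:=\frac{\p_\eta w-a\p_1w}{b-a},\qquad\phi_2:=\frac{b\p_1w-\p_\eta w}{b-a}
$$
are nonnegative directional derivatives of $w$, and their sum is $\p_1w$.

By \eqref{eq:graph}, $\p_1w\ge c$ at some point $A=(se_1,-1/2)$ with $|s|\le1/2$. This point lies at height at least $c/M$ above the graph. One of $\phi_1,\phi_2$, call it $\phi$, satisfies $\phi(A)\ge c/2$. By (F3) and a Harnack chain, for each $\delta>0$ we have $\phi\ge c_\delta>0$ in $Q_{1/2}\cap\{x_1>\hat g+\delta\}$. In the rest of $Q_{1/2}$ we have $w+\p_1w\le2M\delta$. Hence, for $C_\delta$ large,
$$
(C_\delta\phi-\p_1w)-w\ge-2M\delta\qquad\text{a.e. in }Q_{1/2}.
$$
Fix $\delta$ with $2M\delta\le c_0/80$. The expression in parentheses is a directional derivative of $w$, so Lemma \ref{lem:mon} gives $C_\delta\phi\ge\p_1w$ in $Q_{1/4}$. This is \eqref{eq:osc}.

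If $a\le q\le b$ in $Q_r(X^0)\cap\{u>0\}$, then $-b\le\p_\eta g\le-a$ a.e. on the projection of $Q_{r/4}(X^0)$. Iterating \eqref{eq:osc}, we conclude that $\p_\eta g$ is H\"older continuous.
\end{proof}

It remains to remove the sign assumption. The example after Theorem \ref{thm:FB} shows that closeness to $U$ is not enough for this. We also need a point of $\Lambda(u)$ at the final time.

\begin{proposition}\label{prop:pos}
There is $\e_2>0$ such that, if $u$ is a solution in $Q_1$ with $|u-U|\le\e_2$ and $0\in\Lambda(u)$, then $u\ge0$ in $Q_{1/4}$.
\end{proposition}

\begin{proof}
Suppose not, and consider a sequence of counterexamples with $\e_2\to0$. We omit the index.

\emph{Step 1: the time at which positivity may be lost.} By Lemma \ref{lem:mon}, $\p_1u\ge u$ in $Q_{1/3}$. Let $D:=B_{1/3}\cap\{x_1<-1/100\}$. By (N1), $u\le0$ in $D\times(-1/9,0]$. For fixed $\tau>0$, we cannot have $u<0$ in $D\times(-\tau,0]$ along a subsequence, since the limit $0$ would then solve $\H=1$. So (N2) gives a time $T\le0$, with $T\to0$, such that
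$$
u=0\ \text{ in }D\times(-1/9,T],\qquad u<0\ \text{ in }D\times(T,0].
$$
Since $e^{-x_1}u$ is nondecreasing in $x_1$, we get $u\ge0$ in $B_{1/4}\times(-1/9,T]$. As $u$ is a counterexample, $T=-r^2$ with $r>0$, and $r\to0$.

\emph{Step 2: $u$ is negative at distance $O(r)$ from the origin.} We apply Lemma \ref{lem:flat}, rescaled, in $Q_{1/4}(0,T)$. Since $u(0,T)\le Mr^2$, \eqref{eq:graph} gives $g(0,T)\ge-Cr$. Therefore
$$
u=0\qquad\text{in }Q_{1/20}(0,T)\cap\{x_1\le-Cr-|x'|-4(T-t)\}.
$$
Fix $L$ with $c_0L^2>M$. Set $C':=C+2L+1$ and
$$
\mathcal C:=B_{1/30}\cap\{x_1<-C'r-|x'|\}.
$$
Let $X\in\mathcal C\times(T-r^2,0]$, with $r$ small. In $Q_{Lr}(X)$ the function $u$ vanishes up to time $T$, and so $|u|\le Mr^2<c_0(Lr)^2$ there. By (N1), $u(X)\le0$. The set $\mathcal C$ is convex and meets $D$, so (N2) yields
$$
u=0\ \text{ in }\mathcal C\times(T-r^2,T],\qquad u<0\ \text{ in }\mathcal C\times(T,0].
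$$

\emph{Step 3: blow-up.} A subsequence of the $u_r$ converges to a global solution $u^\infty$ with $0\in\Lambda(u^\infty)$. Over the cone $\{x_1<-C'-|x'|\}$ we have $u^\infty=0$ for $-2<t\le-1$. Over the same cone, $u^\infty\le0$ and $\H(u^\infty)=1$ for $-1<t\le0$. So $u^\infty$ takes negative values, and it is not a polynomial. But Theorem \ref{thm:global} and $0\in\Lambda(u^\infty)$ then force $u^\infty\ge0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:FB}}\label{sec:FB}

By Theorem \ref{thm:C11}, $\tD^2u$ is bounded in $Q_{1/2}$ by a constant depending only on $M,n,\lambda_0,\lambda_1$. We fix $\e_1,\e_2,\alpha_1$ accordingly.

Let $u^j$ be solutions as in the theorem, possibly for different operators, and let $r_j\to0$. By (F1) and (N3), a subsequence of $v^j:=(u^j)_{r_j}$ converges to a global solution $v$ with $0\in\Gamma(v)$.

\emph{Claim: if $v$ is not a polynomial, then there is $\rho>0$ such that, for large $j$, the conclusion of (i) holds for $v^j$ in $Q_{\rho/32}$.} Indeed, by Proposition \ref{prop:blowup} we can choose $\rho$ so that $v_\rho$ is as close as we wish in $Q_1$ to a half-space solution. The same is then true of $(v^j)_\rho$ for large $j$. After a rotation, Proposition \ref{prop:pos} gives $(v^j)_\rho\ge0$ in $Q_{1/4}$, and Lemma \ref{lem:flat} applies to $(v^j)_{\rho/4}$.

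Suppose that (i) fails for some $\e$. Then we can choose $u^j$ and $r_j\to0$ with $\delta_{r_j}(u^j)\ge\e$, such that the conclusion fails for $v^j$ in $Q_{1/j}$. By the Claim, $v$ is a polynomial. Since $v^j$ and $\nabla v^j$ converge locally uniformly, the set $\{x\in\overline B_1:(x,-1)\in\Lambda(v)\}$ has width at least $\e$. So the affine map $\nabla v$ vanishes identically. As $0\in\Gamma(v)$, this means that $v=-t$. But then $\Lambda(v)$ has no point at time $-1$, a contradiction.

For (ii), the Claim with $u^j=u$ shows that every blow-up is a polynomial, and (i) shows that $\delta_r(u)\to0$. These polynomials are nonzero by (N3), so their zero sets are null. Hence $|\Lambda(u_r)\cap Q_1|\to0$. \qed

\section{Appendix: $C^{1,1}$ estimates for the equation are not enough}

\begin{proposition}
Let $n=1$. There is a measurable $a:\R^2\to[1/2,2]$ such that $\H(h):=a\,\p_{xx}h-\p_th$ has the following properties.
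\begin{enumerate}
\item[(i)] If $\H(h)=0$ in any cylinder $Q_r(X)$, then $|\tD^2h|\le Cr^{-2}\|h\|_\infty$ a.e. in $Q_{r/2}(X)$.
\item[(ii)] Problem \eqref{eq:main}, with $f=0$ and $K=1$, has a solution for which $\tD^2u$ is unbounded in $Q_{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p:=t+x^2/2$ and $d:=(x^4+t^2)^{1/4}$, and let $\e>0$ be small. For $\delta\in(0,1)$ choose a smooth nondecreasing function $\psi_\delta$, equal to $\delta$ near $0$ and to $1$ on $[1,\infty)$, with $|s\psi_\delta'|+|s^2\psi_\delta''|\le\e\psi_\delta$. Set $U_\delta:=\psi_\delta(d)p$. Both $\p_tU_\delta$ and $\p_{xx}U_\delta$ equal $\psi_\delta(d)(1+O(\e))$. Their ratio $a_\delta$ is therefore smooth and equal to $1+O(\e)$, and $a_\delta=1$ where $d\ge1$.

We shall choose numbers $\delta_j$ and disjoint sets $D_j=\{d(X-Y_j)\le s_j\}$ accumulating only at $0$. Define
$$
\psi:=\psi_{\delta_j}\big(d(X-Y_j)/s_j\big),\qquad U:=p+(\psi-1)\,p(X-Y_j)\qquad\text{in }D_j,
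$$
and $\psi:=1$, $U:=p$ elsewhere. Put $a:=\p_tU/\p_{xx}U$, which in $D_j$ is a rescaled copy of $a_{\delta_j}$. Then $\H(U)=0$ and $\tD^2U=\psi\,(\tD^2p+O(\e))$.

\emph{Step 1: (i) holds for every such choice.} Write $\psi=e^{-\e\Phi}$. In $D_j$, $\Phi$ is a nondecreasing $1$-Lipschitz function of $\log(s_j/d(X-Y_j))$ which vanishes on $\p D_j$. We claim that the mean of $\Phi$ over any cylinder $Q$ of radius $r$ is at most $\inf_Q\Phi+C$.

If $Q\subset D_j$, this follows from the same elementary property of $\log(1/d)$. Otherwise $\inf_Q\Phi=0$, and $\Phi\le C$ on $Q\cap D_j$ whenever $s_j\ge Cr$. The remaining $D_j$ that meet $Q$ are disjoint, lie in a fixed dilate of $Q$, and satisfy $\int_{D_j}\Phi\le C|D_j|$. This proves the claim.

Fix $X$ and let $m_r:=\sup_{Q_r(X)}\psi$. By the claim, the mean of $1-\psi/m_r$ over $Q_r(X)$ is $O(\e)$. Consequently, as $\e\to0$, and uniformly in $X$ and $r$:
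\begin{itemize}
\item $m_{\theta r}\ge m_r/2$, for any fixed $\theta\in(0,1)$;
\item up to an affine function of $x$, $U/m_r$ is $o(1)r^2$-close to $p$ in $Q_r(X)$.
\end{itemize}
Let $\H(w)=0$ and $|w|\le Er^2$ in $Q_r(X)$. By compactness, $w$ is $o(1)Er^2$-close in $Q_{r/2}(X)$ to a caloric function. The Taylor polynomial of the latter is a multiple of $p$ plus an affine function of $x$. Choosing $\theta$ and then $\e$ small, we find an affine function $\ell(x)$ and a number $|c|\le CE$ with
$$
|w-\ell-(c/m_r)U|\le\tfrac14E(\theta r)^2\qquad\text{in }Q_{\theta r}(X).
$$
The function inside the absolute value again solves the equation, so we can iterate. The $k$-th coefficient of $U$ is at most $C4^{-k}2^kE/m_r$. Hence, for a.e. $X$,
$$
|\tD^2w(X)|\le CE\,\psi(X)/m_r\le CE.
$$

\emph{Step 2: a model.} Given $N\ge1$, choose $\delta$ and a small ball $G$ around $0$ such that $N|\tD^2U_\delta|\le1/4$ in $G$. Take $0\le g\in C_c^\infty(G)$ with $g\not\equiv0$. Let $v$ be the bounded solution of $a_\delta\p_{xx}v-\p_tv=-g$ that vanishes for $t\le-1$. Multiplying $g$ by a small constant, we may assume that $|\tD^2v|\le1/4$ in $G$. The function $v(\cdot,2)$ is positive and decays at infinity. So $c_N:=\p_{xx}v(x^*,2)>0$ for some $x^*$.

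\emph{Step 3: (ii).} We add the sets $D_j$ one at a time, each carrying a source. At each stage, $u$ is the bounded solution of $\H(u)=-\sum_ig_i$ that vanishes for $t\le-1$. We start from $u=0$. Suppose that finitely many sets have been placed in $\{t<0\}$, and that $m:=\p_{xx}u(0)\in[0,N]$.

For small $s$, add a copy of the model at scale $s$, centred at $Y=(-sx^*,-2s^2)$, with source $g$ rescaled in the variables only. The new solution $\hat u$ equals $u$ for $t\le-3s^2$. Subtract from $u$ and $\hat u$ the tangent affine function of $u$ at $Y$, and rescale around $Y$ by $s$; call the results $u^s$ and $\hat u^s$. Since $u$ is caloric near $0$, we have $u^s\to mp$ smoothly on compact sets. The bounded function
$$
z:=\hat u^s-u^s-m(U_\delta-p)-v
$$
vanishes for $t\le-1$ and, for $-1<t\le2$, solves
$$
a_\delta\p_{xx}z-\p_tz=(1-a_\delta)(\p_{xx}u^s-m).
$$
The right-hand side is compactly supported and tends to $0$ smoothly. By Schauder estimates, $\hat u^s\to mU_\delta+v$ in $C^{2,\alpha}_{\rm loc}$. So for $s$ small,
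$$
|\tD^2\hat u|\le1\ \text{ on the support of the new source},\qquad\p_{xx}\hat u(0)\ge m+c_N/2,
$$
and also $\p_{xx}\hat u(0,-4s^2)\ge m-1$.

We repeat this with the same model until $m>N$, then increase $N$, and so on. Later steps do not alter the solution at earlier times. The limit $u$ solves $\H(u)=-\sum_ig_i$, whose right-hand side is bounded. Since $a=1+O(\e)$, we have $u\in W^{2,1}_2(Q_1)$. Thus $u$ solves \eqref{eq:main}, with $\Omega$ the complement of the supports of the $g_i$, and $\p_{xx}u$ is unbounded near $0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALS1} J. Andersson, E. Lindgren, H. Shahgholian, Optimal regularity for the no-sign obstacle problem, \emph{Comm. Pure Appl. Math.} 66 (2013).
\bibitem{ALS2} J. Andersson, E. Lindgren, H. Shahgholian, Optimal regularity for the parabolic no-sign obstacle problem, arXiv:1210.2849.
\bibitem{An} B. Andrews, Fully nonlinear parabolic equations in two space variables, arXiv:math/0402235.
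\bibitem{AMP} D. J. Ara\'ujo, A. Minne, E. A. Pimentel, Fully nonlinear free boundary problems: optimal boundary regularity beyond convexity, arXiv:2412.17079.
\bibitem{AK} A. Audrito, T. Kukuljan, Regularity theory for fully nonlinear parabolic obstacle problems, arXiv:2208.14791.
\bibitem{C1} L. Caffarelli, The regularity of free boundaries in higher dimensions, \emph{Acta Math.} 139 (1977).
\bibitem{C2} L. Caffarelli, Interior a priori estimates for solutions of fully nonlinear equations, \emph{Ann. of Math.} 130 (1989).
\bibitem{CKS} L. Caffarelli, L. Karp, H. Shahgholian, Regularity of a free boundary with application to the Pompeiu problem, \emph{Ann. of Math.} 151 (2000).
\bibitem{CPS} L. Caffarelli, A. Petrosyan, H. Shahgholian, Regularity of a free boundary in parabolic potential theory, \emph{J. Amer. Math. Soc.} 17 (2004).
\bibitem{CL} Y. Cao, D. Li, Global solutions to the fully nonlinear obstacle problem, arXiv:2610.15313.
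\bibitem{CrKS} M. G. Crandall, M. Kocan, A. \'Swi\c ech, $L^p$-theory for fully nonlinear uniformly parabolic equations, \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{EY} S. Eberle, H. Yu, Solutions to the nonlinear obstacle problem with compact contact sets, arXiv:2305.19963.
\bibitem{FS1} A. Figalli, H. Shahgholian, A general class of free boundary problems for fully nonlinear elliptic equations, \emph{Arch. Ration. Mech. Anal.} 213 (2014).
\bibitem{FS2} A. Figalli, H. Shahgholian, A general class of free boundary problems for fully nonlinear parabolic equations, arXiv:1309.0782.
\bibitem{G} Global solutions of fully nonlinear obstacle problems: Convexity, blow-downs, and irreducible reduction, arXiv:2612.26091.
\bibitem{IM} E. Indrei, A. Minne, Regularity of solutions to fully nonlinear elliptic and parabolic free boundary problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).
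\bibitem{Kr} N. V. Krylov, Boundedly nonhomogeneous elliptic and parabolic equations, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982).
\bibitem{LS} K.-A. Lee, H. Shahgholian, Regularity of a free boundary for viscosity solutions of nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 54 (2001).
\bibitem{NV} N. Nadirashvili, S. Vl\u adu\c t, Singular solutions of Hessian elliptic equations in five dimensions, \emph{J. Math. Pures Appl.} 100 (2013).
\bibitem{S} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007).
\bibitem{W1} L. Wang, On the regularity theory of fully nonlinear parabolic equations I, \emph{Comm. Pure Appl. Math.} 45 (1992).
\bibitem{W2} L. Wang, On the regularity theory of fully nonlinear parabolic equations II, \emph{Comm. Pure Appl. Math.} 45 (1992).
\end{thebibliography}

\end{document}
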